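# Effective second countability: the missing separation, all topologies, and all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Rauzy classified the notions of effective second countability for represented spaces up to one implication. They conjectured that a semi-effective countable base need not yield a countable Nogina base. We prove this conjecture, both with a total representation of the real line and with a computably compact, overt group that has a computable metric. We then determine, for every second countable $T_0$ space, exactly which levels of the hierarchy its representations attain. Finally, we determine exactly which tuples of Turing degrees occur as the least oracles making the five notions true.

## 1. Known and new results

A represented space $(X,\delta)$ carries the final topology of $\delta$. We write $\mathcal O(\delta)$ for its open sets with the Sierpiński representation. The computable elements of $\mathcal O(\delta)$ are the *c.e. open* sets. The representation is *computably admissible*, or $\mathrm{CT}_0$, if a name of $x$ can be computed from a name of $\{U:x\in U\}\in\mathcal O(\mathcal O(\delta))$.

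We use the following notions from [BR].

- **CE:** the c.e. open sets generate the topology; equivalently, they form a base.
- **SE** (semi-effective): some computable sequence $(B_i)_{i\in\mathbb N}$ in $\mathcal O(\delta)$ is a base.
- **N** (Nogina): for some such base, a machine computes, from names of $x$ and of an open $U\ni x$, an index $i$ with $x\in B_i\subseteq U$.
- **L** (Lacombe): for some such base, a machine enumerates, from a name of an open $U$, a set $I$ with $U=\bigcup_{i\in I}B_i$.
- **CSC** (computably second countable): L and $\mathrm{CT}_0$.

### Previous results

For countable bases, the main theorem of Brattka and Rauzy [BR, Theorem A] gives
$$\mathrm{CSC}\Rightarrow\mathrm L\Rightarrow\mathrm N\Rightarrow\mathrm{SE}\Rightarrow\mathrm{CE}\Rightarrow\text{second countable},$$
together with several characterizations of CSC. Some of these characterizations are independently due to Neumann, Pauly, Pradic and Valenti [NPPV]. The sequel [BR2] develops the theory of bases with general index spaces.

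Four of the five arrows are shown to be strict in [BR], each by an example on one particular countable space. The non-implication $\mathrm{SE}\not\Rightarrow\mathrm N$ is stated there as a conjecture. To my knowledge it has remained open.

### New results

A space is *computably compact* if "$U=X$" is semidecidable for open $U$, and *overt* if "$U\neq\emptyset$" is. It is *computably separable* if it has a computable dense sequence.

**Theorem 1.** SE does not imply N. There are $\mathrm{CT}_0$ representations satisfying SE but not N of each of the following kinds.

1. A total representation of $\mathbb R$, with the Euclidean topology, that translates computably to the Cauchy representation and has the same computable points. In particular, it is computably separable and the Euclidean metric is computable.
2. A computably compact and overt representation of the topological group $(\mathbb Z/3)^{\mathbb N}$, with computable group operations and a computable invariant metric inducing the topology.

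No counterexample can have all the effectivity properties of both examples (Proposition 8).

By a representation *of a topological space* $T$ we mean one whose final topology is that of $T$.

**Theorem 2.** Let $T$ be a nonempty second countable $T_0$ space.

| $T$ has an admissible representation that is | if and only if |
|---|---|
| not CE | $T$ has at least two points |
| CE but not SE | $T$ is infinite |
| SE but not N | $T$ is not a finite discrete space |
| N but not L | always |
| L but not CSC | always |

In the first four rows the representation can be chosen $\mathrm{CT}_0$.

For instance, SE and N already differ on the Sierpiński space. Likewise, N and L differ for $\mathrm{CT}_0$ representations of a single point.

For a property P, write $\mathrm P^Z$ when P holds with all machines allowed the oracle $Z$. If there is a least Turing degree of such oracles, call it the *degree of* P.

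**Theorem 3.** Turing degrees $\mathbf a,\mathbf b,\mathbf c,\mathbf d,\mathbf e$ are the degrees of CE, SE, N, L, CSC, respectively, for some represented space if and only if
$$\mathbf a=\mathbf b\le\mathbf c\le\mathbf d\le\mathbf e .$$
Every second countable Hausdorff space with at least two non-isolated points realizes every such tuple by an admissible representation. If $\mathbf d=\mathbf e$, the representation can be chosen $\mathrm{CT}_0$.

## 2. Tools

We write $\delta\le\gamma$ for computable translation, $\delta\le^Z\gamma$ for translation with oracle $Z$, and $\sigma\prec p$ for "$\sigma$ is a prefix of $p$". If $\delta\le\gamma$, then names in $\mathcal O(\gamma)$ translate computably to names in $\mathcal O(\delta)$.

### Names of open sets

A *list* is an enumeration, with pauses, of finite strings. It *accepts* $p$ if it contains a prefix of $p$. It *names* $U$ if the elements of $\operatorname{dom}\delta$ that it accepts are exactly the names of points of $U$. This representation of open sets is computably equivalent to the Sierpiński representation, and we use it throughout.

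For a finite list $w$, let $[w]$ be the set of points having a name accepted by $w$. A *filter name* of $x$ is a machine, together with its oracle, that halts on a name of an open set $U$ exactly when $x\in U$.

**Lemma 4 (finite use).** Let $X$ be $T_1$. In each statement, the machine is run on an arbitrary list and has read only its finite part $w$.

1. If a Nogina machine, given a name of $x$, outputs $i$, then $x\in B_i\subseteq[w]\cup\{x\}$.
2. If a Lacombe machine outputs $i$, then $B_i\subseteq[w]$.
3. If a filter name of $x$ halts, then $x\in[w]$.

*Proof.* If $U\supseteq[w]$ is open, then $w$ followed by a name of $U$ is a name of $U$. So the machine's answer is correct for every such $U$ (in case 1, every such $U$ containing $x$). In a $T_1$ space every set is the intersection of its open supersets. ∎

### Standard representations

Let $(G_i)$ be a base of a $T_0$ space $T$, with repetitions allowed. In the *standard representation* $\rho$, a name of $x$ enumerates $\{i:x\in G_i\}$, with pauses.

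The set $\rho[s]$ of points with a name extending the string $s$ is the intersection of the $G_i$ mentioned in $s$. An open set is the union of the $\rho[s]$ over the strings $s$ in any list naming it. Thus $(\rho[s])_s$ witnesses L and N. The representation $\rho$ is also $\mathrm{CT}_0$.

If $\delta$ is continuous as a map to $T$, and $\rho$ translates continuously to $\delta$, then $\delta$ has the topology of $T$ as its final topology. We use this without further comment.

### The admissible reflection

Suppose $\delta$ has a $T_0$ final topology. Let $\widehat\delta$ be the representation by filter names. This construction is due to Schröder [S]; see also [P]. By definition, $\delta$ is $\mathrm{CT}_0$ exactly when $\widehat\delta\le\delta$.

**Lemma 5.**

1. We have $\delta\le\widehat\delta$ and $\mathcal O(\widehat\delta)\equiv\mathcal O(\delta)$, and $\widehat\delta$ is $\mathrm{CT}_0$.
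2. Relative to any oracle, each of CE, SE, L, computable compactness and overtness holds for $\widehat\delta$ if and only if it holds for $\delta$. Also, N for $\widehat\delta$ implies N for $\delta$.
3. A computable map $f:(X,\delta)^2\to Y$ into a $\mathrm{CT}_0$ space remains computable on $(X,\widehat\delta)^2$.

*Proof.* Evaluation gives both $\delta\le\widehat\delta$ and the translation from $\mathcal O(\delta)$ to $\mathcal O(\widehat\delta)$. The reverse translation follows from $\delta\le\widehat\delta$. Hence the filter names for $\delta$ and for $\widehat\delta$ are intertranslatable. This proves 1, and 2 follows.

For 3, take filter names of $x,y$ and a name of an open $V\subseteq Y$. Given a $\delta$-name of $a$, apply the filter name of $y$ to $\{b:f(a,b)\in V\}$. This procedure names the open set $\{a:f(a,y)\in V\}$. Applying the filter name of $x$ to it semidecides $f(x,y)\in V$. So we have computed a filter name of $f(x,y)$. ∎

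The next lemma refines the device of non-computable names used in [BR] to separate L from CSC.

**Lemma 6 (padding).** Let $\gamma$ be $\mathrm{CT}_0$ and let $E\in2^{\mathbb N}$. Put $\gamma_E\langle q,p\rangle=\gamma(p)$ whenever $q\in 2^{\mathbb N}$ differs from $E$ in finitely many places. Then $\gamma_E$ is an admissible representation of the same space, and for every $Z$:

1. each of $\mathrm{CE}^Z,\mathrm{SE}^Z,\mathrm N^Z,\mathrm L^Z$ holds for $\gamma_E$ if and only if it holds for $\gamma$;
2. if $E\le_TZ$, then $\gamma_E$ is $\mathrm{CT}_0^Z$;
3. if $\gamma_E$ is $\mathrm{CT}_0^Z$, then $E\le_TZ\oplus p$ for every $p\in\operatorname{dom}\gamma$.

*Proof.* We have $\gamma_E\le\gamma\le^E\gamma_E$, which gives admissibility.

Given a name in $\mathcal O(\gamma_E)$, accept $p$ if it accepts $\langle q,p\rangle$ for some $q\in2^{\mathbb N}$. The finite variants of $E$ are dense, so this names the same set in $\mathcal O(\gamma)$. Thus $\mathcal O(\gamma_E)\equiv\mathcal O(\gamma)$.

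This proves 1, except for the transfer of N from $\gamma_E$ to $\gamma$. For that, run the Nogina machine on $\langle\eta0^\omega,p\rangle$ for all binary strings $\eta$ in parallel. Some run halts. By density, every halting run is also a run on a valid name of the same point, so its output is correct.

Finally, $\widehat{\gamma_E}\equiv\widehat\gamma\equiv\gamma$. So $\gamma_E$ is $\mathrm{CT}_0^Z$ exactly when $\gamma\le^Z\gamma_E$, which gives 2 and 3. ∎

We also need a form of the Kleene–Post minimal pair argument [KP]. Say that two strings *miss* $r_0,r_1$ if neither string is a prefix of either sequence.

**Lemma 7.** For every oracle $p$ there are $r_0,r_1\in2^{\mathbb N}$ such that:

1. every set c.e. in both $p\oplus r_0$ and $p\oplus r_1$ is c.e. in $p$;
2. in every $p$-computable sequence $(\sigma_k,\tau_k)$ of pairs of binary strings of length $k$, some pair misses $r_0,r_1$.

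*Proof.* Let $(r_0,r_1)$ meet every dense set of pairs of strings that is arithmetical in $p$.

For 2, given a pair of strings, take $k$ at least two larger than both lengths. Each string has an extension of length $k$ different from $\sigma_k$ and $\tau_k$. So the requirement is dense.

For 1, suppose $I=W_a^{p\oplus r_0}=W_b^{p\oplus r_1}$. Call $(\sigma,\tau)$ *separating* if some $n\in W_a^{p\oplus\sigma}$ lies in no $W_b^{p\oplus\tau'}$ with $\tau'$ extending $\tau$. No initial pair of $(r_0,r_1)$ is separating. By genericity, some initial pair $(\sigma,\tau)$ therefore has no separating extension.

Suppose $n\in W_a^{p\oplus\sigma'}$ for some $\sigma'$ extending $\sigma$. Then the strings that enumerate $n$ into $W_b$ are dense above $\tau$, so $n\in I$ by genericity. Hence $I$ is the union of the sets $W_a^{p\oplus\sigma'}$ over all extensions $\sigma'$ of $\sigma$, and it is c.e. in $p$. ∎

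## 3. Proof of Theorem 1

### 3.1 The real line

Let $k_0,k_1,\dots$ be a computable injective enumeration of the halting set. Put
$$Y_s=\mathbb R\setminus\bigcup_{t\ge s}\,(k_t,\;k_t+2^{-t-1}).$$
These closed sets increase with $s$ and contain all integers. Every bounded interval lies in some $Y_s$.

A $\delta$-name of $x$ consists of a number $s$ with $x\in Y_s$, followed by a Cauchy name of $x$. Thus $\delta$ translates to the Cauchy representation and has the same computable points.

**Topology and SE.** The map $\delta$ is continuous for the Euclidean topology. Conversely, suppose $\delta^{-1}(U)$ is open, and let $J$ be a bounded open interval. Fix $s$ with $J\subseteq Y_s$. Considering the names that begin with $s$ shows that $U\cap J$ is Euclidean open. So the final topology is Euclidean, and the rational intervals witness SE.

**Computable admissibility.** Let $\ell$ be the list of one-symbol strings $(0),(1),(2),\dots$. It names $\mathbb R$, and its initial part $w$ ending in $(s)$ has $[w]=Y_s$.

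Run a filter name of $x$ on $\ell$. It halts, and Lemma 4 provides an $s$ with $x\in Y_s$. Running the filter name on the rational intervals provides a Cauchy name of $x$.

**Failure of N.** Suppose there is a Nogina machine for some base $(B_i)$. Given $e\in\mathbb N$, run it on $\ell$ and on the name of $e$ consisting of $0$ followed by the constant Cauchy name. It halts after reading $\ell$ no further than some $(s)$, and we can compute this $s$ from $e$.

By Lemma 4 its output satisfies $e\in B_i\subseteq Y_s$. Thus $Y_s$ is a neighbourhood of $e$, so $e\ne k_t$ for all $t\ge s$. Therefore $e$ is in the halting set if and only if $e\in\{k_t:t<s\}$. This decides the halting set, a contradiction.

**Totality.** Membership of a rational in $Y_s$ is decidable uniformly in $s$. Indeed, for a non-integer only the finitely many $t$ with $2^{-t-1}$ larger than its fractional part matter. The rationals in $Y_s$ are dense in $Y_s$, since $Y_s$ is a union of nondegenerate intervals. Enumerate them uniformly as $(y_{s,n})_n$.

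Given any sequence $(s,n_0,n_1,\dots)$, put $z_0=y_{s,n_0}$ and
$$z_{j+1}=\begin{cases}y_{s,n_{j+1}}&\text{if }|y_{s,n_{j+1}}-z_j|\le2^{-j},\\ z_j&\text{otherwise.}\end{cases}$$
Let the sequence name $\lim z_j\in Y_s$. This total representation translates to $\delta$. Conversely, from a $\delta$-name of $x$ beginning with $s$ we can find $n_j$ with $|y_{s,n_j}-x|<2^{-j-1}$, and then $(s,n_0,n_1,\dots)$ names $x$. The two representations are computably equivalent, which proves part 1.

### 3.2 A compact group

We use the alphabet $\mathbb Z/6\cup\{*\}$. For $j\in\{0,1,2\}$ define a partial map $\pi_j$ from this alphabet onto $\mathbb Z/3$ by
$$\pi_j(*)=0,\qquad \pi_j(j)=\pi_j(j+1)=1,\qquad \pi_j(j+3)=\pi_j(j+4)=-1 .$$
It is undefined at $j+2$ and $j+5$. These maps have two properties.

**(H1)** If $m,m'\in\operatorname{dom}\pi_j\setminus\{*\}$, then $\pi_j(m)=\pi_j(m')$ if and only if $m-m'\in\{0,\pm1\}$. Moreover $\pi_j(m+3)=-\pi_j(m)$.

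**(H2)** For all $j,j'$, every fibre of $\pi_j$ meets $\operatorname{dom}\pi_{j'}$.

For (H2), view $\mathbb Z/6$ as a hexagon. A fibre other than $\{*\}$ consists of two adjacent vertices, whereas $\pi_{j'}$ omits two opposite vertices.

Let $(S^a_e)_{e\in\mathbb N}$, for $a\in\mathbb N$, be an effective list of all uniformly c.e. sequences of subsets of $\mathbb Z/6$. Define
$$h(e)=\begin{cases}1&\text{if }S^e_e\cap\{1,2,3\}=\{1\},\\ 2&\text{if }S^e_e\cap\{1,2,3\}=\{1,2\},\\ 0&\text{otherwise.}\end{cases}$$
Then $h$ is the pointwise limit of a computable sequence of functions $h_t:\mathbb N\to\{0,1,2\}$. Represent $X=(\mathbb Z/3)^{\mathbb N}$ by
$$\delta(p)=\big(\pi_{h(e)}(p(e))\big)_{e\in\mathbb N}.$$
The domain is compact and $\delta$ is a continuous surjection onto a Hausdorff space. So the final topology is the product topology.

**Operations and metric.** By (H1), equality and negation in each coordinate are computable without knowing $h$. So is addition: the symbol $*$ is neutral, two equal nonzero values sum to their negative, and two unequal nonzero values sum to $0$. The invariant metric $d(x,y)=2^{-\min\{e:\,x_e\ne y_e\}}$ is computable as well.

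**Computable compactness.** Let $\ell$ name $U$. Call a string *covered* if it has a prefix in $\ell$. We claim that $U=X$ if and only if, for some $n$ and some $j_0,\dots,j_{n-1}$, every string in $\prod_{e<n}\operatorname{dom}\pi_{j_e}$ is covered. This condition is semidecidable.

If $U=X$, the condition holds with $j_e=h(e)$, by compactness of $\operatorname{dom}\delta$. Conversely, by (H2) every point has a name beginning with a string in that product.

**Overtness.** Similarly, $U\neq\emptyset$ if and only if, for some $n$, every string in some product $\prod_{e<n}F_e$ is covered, where each $F_e$ is a fibre of some $\pi_j$. Necessity follows from compactness of $\delta^{-1}(x)$ for $x\in U$. For sufficiency, (H2) shows that some string in the product begins a valid name.

**SE.** For $a\in(\mathbb Z/3)^n$ and $t\in\mathbb N$, list the strings in $\prod_{e<n}\pi_{h_t(e)}^{-1}(a_e)$. If some $t'>t$ and $e<n$ with $h_{t'}(e)\ne h_t(e)$ are found, also list the empty string. This list names either the cylinder of $a$ or all of $X$. For large $t$ it names the cylinder. So these lists witness SE.

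**Failure of N.** Suppose there is a Nogina machine for a base $(B_i)$, and fix uniformly computable lists naming the $B_i$. Let $p_{e,m}$ have the symbol $m$ at position $e$ and $*$ elsewhere. Let $\ell_e$ be a uniformly computable list accepting the sequences whose symbol at position $e$ is $0$ or $1$.

Run the machine on $(p_{e,1},\ell_e)$, whether or not this input is valid. If it outputs $i$, let $S_e$ be the set of $m\in\mathbb Z/6$ such that the list for $B_i$ accepts $p_{e,m}$. If it never outputs, let $S_e=\emptyset$. The sequence $(S_e)$ is uniformly c.e., so there is an $e$ with $S_e=S^e_e$. There are three cases.

- If $h(e)=0$, the input is valid and $\ell_e$ names $\{x:x_e=1\}$. Hence $1\in S_e$ and $3\notin S_e$. This contradicts the definition of $h(e)$.
- If $h(e)=1$, then $p_{e,1}$ and $p_{e,2}$ name the same point. But the list for $B_i$ accepts exactly one of them, which is impossible.
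- If $h(e)=2$, the same contradiction arises from $p_{e,2}$ and $p_{e,3}$.

So N fails. By Lemma 5, $\widehat\delta$ has all the properties in part 2. ∎

**The discrete variant.** Restrict $\delta$ to the points with exactly one nonzero coordinate. Their names are the valid $p_{e,m}$ with $m\neq *$, and these form a discrete set. We obtain a countably infinite discrete space. The restricted base witnesses SE, and the proof that N fails applies verbatim.

### 3.3 Limits on such examples

The following observations are in the spirit of Moschovakis's theorem comparing the Nogina and Lacombe approaches; see [R].

**Proposition 8.**

1. For total representations, N is equivalent to L.
2. A computably compact, computably separable space with a computable metric inducing its topology satisfies L.

*Proof.* For 1, given a name of $U$, run the Nogina machine on every accepted sequence of the form $\sigma0^\omega$, and enumerate the outputs. All resulting sets lie in $U$. If $\delta(p)\in U$, then for a long enough $\sigma\prec p$ the sequence $\sigma0^\omega$ is accepted and gives the same output as $p$. So the sets cover $U$.

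For 2, let $(x_n)$ be a computable dense sequence. For rational $q>0$, enumerate the ball $B(x_n,q)$ once $X=U\cup\{x:d(x,x_n)>q\}$ has been verified. These balls have union $U$. ∎

## 4. Proof of Theorem 2

The conditions in the table are necessary. A one-point space is CE. On a finite space CE implies SE, since there are only finitely many open sets. On a finite discrete space SE makes every singleton c.e. open, and the singletons then witness N.

For sufficiency in the first three rows, we may construct any representation of $T$ and then apply Lemma 5. Throughout, $\rho$ is a standard representation of $T$. To *add isolated names* means to tag the old names and to add countably many new ones, each recognizable from a finite prefix.

**Not CE.** This adapts the two-point example of [BR]. Choose $x,y$ such that some open set contains $x$ but not $y$, and let $A$ be a set that is not c.e. Add to $\rho$, for each $n$, an isolated name that denotes $x$ if $n\in A$ and $y$ otherwise. A c.e. open set containing $x$ but not $y$ would enumerate $A$. So CE fails.

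**CE but not SE.** Let $T$ be infinite. By passing to a diagonal subsequence, choose distinct points $x_n$ such that each basic set $G_i$ contains either finitely or cofinitely many of them. Take $A\notin\Sigma^0_2$. For each $n$, add to $\rho$ two isolated names, denoting $x_{2n}$ and $x_{2n+A(n)}$.

For each $i$, the new names that denote points of $G_i$ form a finite or cofinite set. So each $G_i$ remains c.e. open, and CE holds.

Suppose $(B_j)$ witnesses SE. Since $T$ is $T_0$, we have $n\in A$ if and only if the list for some $B_j$ accepts exactly one of the two names added for $n$. This condition is $\Sigma^0_2$, a contradiction.

**A construction for the next two rows.** Let $S$ be open and $x\notin S$. Choose $\rho$ with $G_0=S$. Fix a $\rho$-name $p$ of $x$, and take $r_0,r_1$ from Lemma 7. For $q\in2^{\mathbb N}$ and $p'\in\operatorname{dom}\rho$ define
$$\delta_S\langle q,p'\rangle=\rho(p')\qquad\text{provided that }q\in\{r_0,r_1\}\text{ or }\rho(p')\in S .$$
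Since $\delta_S\le\rho\le^{r_0}\delta_S$, this is an SE representation of $T$.

For any computable sequence $(B_i)$ in $\mathcal O(\delta_S)$, the set $I=\{i:x\in B_i\}$ is c.e. in both $p\oplus r_0$ and $p\oplus r_1$. By Lemma 7, **$I$ is c.e. in $p$**.

For binary strings $\sigma,\tau$, let $\ell_{\sigma,\tau}$ be a uniformly computable list that accepts $\langle q,p'\rangle$ exactly when $\sigma\prec q$, or $\tau\prec q$, or $p'$ enumerates the index $0$. It has two properties:

- if $\sigma\prec r_0$ and $\tau\prec r_1$, then $\ell_{\sigma,\tau}$ names $T$;
- if $\sigma,\tau$ miss $r_0,r_1$, then $\ell_{\sigma,\tau}$ names $S$.

**SE but not N.** If $T$ is infinite and discrete, it is countable, and we use the discrete variant from §3.2.

Otherwise $T$ is not discrete. A $T_0$ space in which every open set is closed is discrete. So we can choose an open $S$ and a point $x\in\overline S\setminus S$. Suppose that $\delta_S$ has a Nogina machine for a base $(B_i)$.

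Given $k$, use the oracle $p$ to search for $\sigma,\tau$ of length $k$ and a binary string $\eta$ such that the machine, on input $(\langle\eta0^\omega,p\rangle,\ell_{\sigma,\tau})$, outputs some $i\in I$. The search succeeds: take $\sigma\prec r_0$, $\tau\prec r_1$, and a long enough $\eta\prec r_0$.

Suppose that the pair found misses $r_0,r_1$. The computation reads only a finite prefix $s$ of $p$. The neighbourhood $\rho[s]$ of $x$ contains a point $y\in S$, which has a $\rho$-name $p'$ extending $s$. Now $\langle\eta0^\omega,p'\rangle$ is a valid $\delta_S$-name of $y$, and $\ell_{\sigma,\tau}$ is a valid name of $S$. On this input the machine gives the same output $i$, so $B_i\subseteq S$. But $i\in I$ means $x\in B_i$, a contradiction.

We have thus computed from $p$, for every $k$, a pair of length $k$ that does not miss $r_0,r_1$. This contradicts Lemma 7.

**N but not L.** Take $S=\emptyset$ and any $x\in T$. Suppose that $\delta_\emptyset$ has a Lacombe machine. Given $k$, search with oracle $p$ for $\sigma,\tau$ of length $k$ such that the machine, on $\ell_{\sigma,\tau}$, outputs some $i\in I$.

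The search succeeds because one of these lists names $T$. The pair found cannot miss $r_0,r_1$, since its list would then name $\emptyset$. This again contradicts Lemma 7. So $\delta_\emptyset$ fails L.

Let $\varepsilon$ be the representation of a one-point space with domain $\{r_0,r_1\}$, so that $\delta_\emptyset=\varepsilon\times\rho$. Put $\gamma=\widehat\varepsilon\times\rho$. As a product of $\mathrm{CT}_0$ representations, $\gamma$ is $\mathrm{CT}_0$. Currying and Lemma 5 give
$$\mathcal O(\gamma)\cong\mathcal C(\rho,\mathcal O(\widehat\varepsilon))\cong\mathcal C(\rho,\mathcal O(\varepsilon))\cong\mathcal O(\delta_\emptyset),$$
where $\mathcal C$ denotes the represented function space. The composite is the identity on subsets of $T$. So $\gamma$ represents $T$ and fails L.

However, $\gamma$ satisfies N. Given a name $\langle r,p'\rangle$ of a point and a name of an open neighbourhood $U$, fix the first component $r$. This yields a name of $U$ in $\mathcal O(\rho)$. Apply the Nogina machine of $\rho$ to this name and $p'$.

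**L but not CSC.** Fix $p\in\operatorname{dom}\rho$ and $E\not\le_Tp$. By Lemma 6, $\rho_E$ is admissible and satisfies L, but it is not $\mathrm{CT}_0$. ∎

## 5. Proof of Theorem 3

### 5.1 Necessity

The implications between the five notions relativize, so $\mathbf a\le\mathbf b\le\mathbf c\le\mathbf d\le\mathbf e$. The next lemma gives $\mathbf b\le\mathbf a$. Its proof is a cone-avoidance argument of the kind Richter used for countable structures [Ri].

**Lemma 9.** If a represented space is $\mathrm{CE}^A$ and $B\not\le_TA$, then it is $\mathrm{SE}^Z$ for some $Z$ with $B\not\le_TZ$.

*Proof.* Fix lists $\ell_0,\ell_1,\dots$ naming the members of a base, each computable from $A$, not necessarily uniformly. We build $Z=\langle Z_0,Z_1,\dots\rangle$ so that each column is an $A$-computable name of an open set.

At stage $e$, finitely many columns have been fixed completely. Ask whether there are finite initial segments for finitely many further columns that make the $e$-th Turing functional output, at some $n$, a value different from $B(n)$. If so, adopt these segments, and continue each of those columns by listing the empty string forever. Each becomes a computable name of the whole space. In either case, take $\ell_e$ as the next column.

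The columns witness $\mathrm{SE}^Z$. Suppose the $e$-th functional computes $B$ from $Z$. Then the answer at stage $e$ was negative. So we can compute $B(n)$ from the previously fixed columns, by searching for any finite segments that produce an output at $n$. This gives $B\le_TA$, a contradiction. ∎

### 5.2 The construction

Let $T$ be second countable and Hausdorff, with distinct non-isolated points $u,v$. Choose sets $A\le_TC\le_TD\le_TE$ of degrees $\mathbf a,\mathbf c,\mathbf d,\mathbf e$, with $0\in A$.

Choose inductively a decreasing base $(N_k)$ of open neighbourhoods of $v$, and points $v_k\in N_k\setminus\{v\}$, such that $u\notin\overline{N_0}$ and $v_k\notin\overline{N_{k+1}}$. Put $H_k=T\setminus\overline{N_k}$. The sets $H_k$ increase, and their union is $T\setminus\{v\}$.

**Claim.** There is a standard representation $\rho$ for which $(N_k)$ and $(H_k)$ are computable sequences of open sets, and the points $u,v,v_0,v_1,\dots$ are uniformly computable.

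*Proof.* The set $K=\{u,v,v_0,v_1,\dots\}$ is compact. Its clopen subsets are the finite subsets of $K\setminus\{v\}$ and their complements. Number them canonically as $(Q_j)$.

The open sets whose trace on $K$ is clopen form a base of $T$. Indeed, given an open $U$ and $t\in U$, choose a clopen $Q\subseteq K\cap U$ that contains $t$ if $t\in K$. Then $U\setminus(K\setminus Q)$ is an open neighbourhood of $t$ with trace $Q$.

Take a countable base of such sets that includes all $N_k$, all $H_k$ and all $T\setminus(K\setminus Q_j)$. Index it, with repetitions, so that $G_{\langle j,m\rangle}\cap K=Q_j$. The traces
$$N_k\cap K=\{v\}\cup\{v_n:n\ge k\},\qquad H_k\cap K=\{u\}\cup\{v_n:n<k\}$$
are pairwise distinct, so we may place each $N_k$ and each $H_k$ at $m=0$. The resulting standard representation has the required properties. ∎

Define $\delta$ by three kinds of names, distinguished by a tag.

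- **Kind 0:** for each $n$, an isolated name denoting $u$ if $n\in A$, and $v_0$ otherwise.
- **Kind 1:** $\langle C,p\rangle$ denotes $\rho(p)$, provided that $\rho(p)\ne v$.
- **Kind 2:** $\langle C,D,p\rangle$ denotes $\rho(p)$.

Then $\delta\le^A\rho\le^D\delta$, so $\delta$ represents $T$. Since $0\in A$, the point $u$ has a computable name.

### 5.3 Verification

**Step 1. Both CE and SE have degree $\mathbf a$.**

If $A\le_TZ$, then $\delta\le^Z\rho$, so $\mathrm{SE}^Z$ holds. Conversely, $\mathrm{CE}^Z$ provides a $Z$-c.e. open set containing $u$ but not $v_0$, and another containing $v_0$ but not $u$. Applied to the names of kind 0, these enumerate $A$ and its complement.

**Step 2. If $\delta$ is $\mathrm N^Z$, then $C\le_TZ$.**

For a binary string $\sigma$, let $\ell_\sigma$ accept all names of kind 0, and those names of kinds 1 and 2 whose first component extends $\sigma$. Run the Nogina machine on the computable name of $u$ and on $\ell_\sigma$.

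If $\sigma\prec C$, the list names $T$, so the machine halts. If $\sigma\not\prec C$, the only valid names accepted are of kind 0. Were the machine to halt, Lemma 4 would give $u\in B_i\subseteq\{u,v_0\}$, and $u$ would be isolated.

So the set of prefixes of $C$ is c.e. in $Z$, and hence $C\le_TZ$.

**Step 3. If $C\le_TZ$, then $\widehat\delta$ is $\mathrm N^Z$.**

All computations in this step use $Z$. We are given a filter name of $x$ and a $\delta$-list $\ell$ naming an open $U\ni x$. Since $\delta\le^Z\rho$, we can compute a $\rho$-name of $x$. It suffices to compute, in $\mathcal O(\rho)$, a set $V$ with $x\in V\subseteq U$. The Nogina machine of $\rho$ then finishes the task, with the base $(\rho[s])_s$.

First, we can compute $U\setminus\{v\}$ in $\mathcal O(\rho)$. To do so, accept $p$ once $\rho(p)$ is seen to lie in some $H_k$ and $\ell$ accepts $\langle C,p\rangle$.

Next, enumerate the set $R$ of pairs of strings $(\tau,s)$, with $\tau$ binary, such that some single string of $\ell$ is a prefix of every kind 2 sequence $\langle C,q,p\rangle$ with $\tau\prec q$ and $s\prec p$. Every point has names of kind 2, so
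$$U=\bigcup\{\rho[s]:(\tau,s)\in R,\ \tau\prec D\}.\tag{1}$$

Form a new list $\ell'$ by interleaving the following lists.

- For each $k$, a list $\alpha_k$ naming $U\cap H_k$ in $\mathcal O(\delta)$.
- For each $(\tau,s)\in R$ with $v\in\rho[s]$, a list $\beta_{\tau,s}$ accepting the kind 2 sequences $\langle C,q,p\rangle$ such that $\tau\prec q$ and $p$ enumerates all indices mentioned in $s$.

The list $\ell'$ names $U$. Indeed, the $\alpha_k$ together accept exactly the names of points of $U\setminus\{v\}$. By (1), every valid name accepted by some $\beta_{\tau,s}$ denotes a point of $U$. If $v\in U$, then (1) also provides a $\beta_{\tau,s}$ that accepts all names of $v$, since these are all of kind 2.

Run the filter name of $x$ on $\ell'$. It halts having read only strings from $\alpha_0,\dots,\alpha_k$ and from finitely many lists $\beta_{\tau_1,s_1},\dots,\beta_{\tau_m,s_m}$. Put
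$$G=N_k\cap\rho[s_1]\cap\dots\cap\rho[s_m].$$
This is an open neighbourhood of $v$, and we have a name for it in $\mathcal O(\rho)$.

We claim that **if $x\in G$, then $G\subseteq U$**. By Lemma 4, one of the strings read accepts a valid name of $x$. Since $x\in N_k$, we have $x\notin H_k$. So this string comes from some $\beta_{\tau_j,s_j}$. Because it accepts a valid name, $\tau_j\prec D$. By (1), $G\subseteq\rho[s_j]\subseteq U$.

Now semidecide $x\in G$ and $x\in U\setminus\{v\}$ in parallel. The first holds if $x=v$, and the second holds if $x\ne v$. Whichever set is confirmed first can serve as $V$.

**Step 4. L has degree $\mathbf d$.**

If $D\le_TZ$, then $\delta\equiv^Z\rho$, so $\mathrm L^Z$ holds.

Conversely, assume $\mathrm L^Z$, with base $(B_i)$. By Step 2, $C\le_TZ$. So $(H_k)$ is a $Z$-computable sequence in $\mathcal O(\delta)$. The points $v_n$ have uniformly $Z$-computable names of kind 1, so the relation $v_n\in B_i$ is c.e. in $Z$.

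For a binary string $\tau$, interleave names of $H_0,H_1,\dots$ with a list accepting the kind 2 sequences whose second component extends $\tau$. Run the Lacombe machine on the result. Call $\tau$ *good* if there are $i$ and $n\ge k$ such that:

- the machine outputs $i$ without having read any string from the names of the $H_j$ with $j>k$; and
- $v_n\in B_i$.

Goodness is c.e. in $Z$.

If $\tau\prec D$, the list names $T$. So some output $B_i$ contains $v$, and hence contains almost all $v_n$. Thus $\tau$ is good.

If $\tau\not\prec D$, the additional list accepts no valid name. By Lemma 4, the first condition then implies $B_i\subseteq H_k$. But $v_n\in N_k$ for all $n\ge k$, so $\tau$ is not good.

The good strings are therefore exactly the prefixes of $D$, and $D\le_TZ$.

**Step 5. Conclusion.**

By Steps 1–4 and Lemma 5, the $\mathrm{CT}_0$ representation $\gamma=\widehat\delta$ has degrees $(\mathbf a,\mathbf a,\mathbf c,\mathbf d,\mathbf d)$. This settles the case $\mathbf d=\mathbf e$.

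In general, use $\gamma_E$. By Lemma 6 the first four degrees are unchanged. Since $u$ has a computable $\gamma$-name, $\gamma_E$ is $\mathrm{CT}_0^Z$ exactly when $E\le_TZ$. As $D\le_TE$, the degree of CSC is $\mathbf e$. ∎

## References

- **[BR]** V. Brattka, E. Rauzy, *Effective bases and notions of effective second countability in computable analysis*, arXiv:2509.20266.
- **[BR2]** V. Brattka, E. Rauzy, *Computable bases*, arXiv:2510.09850.
- **[KP]** S. C. Kleene, E. L. Post, *The upper semi-lattice of degrees of recursive unsolvability*, Ann. of Math. 59 (1954).
- **[NPPV]** E. Neumann, A. Pauly, C. Pradic, M. Valenti, *Computably discrete represented spaces*, arXiv:2504.07020.
- **[P]** A. Pauly, *On the topological aspects of the theory of represented spaces*, Computability 5 (2016); arXiv:1204.3763.
- **[R]** E. Rauzy, *New definitions in the theory of Type 1 computable topological spaces*, arXiv:2311.16340.
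- **[Ri]** L. J. Richter, *Degrees of structures*, J. Symbolic Logic 46 (1981).
- **[S]** M. Schröder, *Admissible representations for continuous computations*, PhD thesis, FernUniversität Hagen, 2002.
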